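\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Proof of Uniform Exponential Growth for Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a group $\Gamma$ with a finite generating set $S$, write $B_S(r)$ for
the set of products of at most $r$ elements of $S\cup S^{-1}$, and put
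$$\omega_S(\Gamma)=\lim_{r\to\infty}|B_S(r)|^{1/r}.$$

\begin{definition}
The growth of $\Gamma$ is \emph{exponential} if $\omega_S(\Gamma)>1$ for
one, and hence for every, $S$. It is \emph{uniformly exponential} if the
numbers $\omega_S(\Gamma)$ stay bounded away from $1$ as $S$ varies.
\end{definition}

Gromov asked in \cite{GLP} whether the first property implies the second.
It does for hyperbolic groups (Koubi \cite{Ko}) and for solvable groups
(Osin \cite{Os}, and independently Wilson), but not in general (Wilson
\cite{Wi}). The purpose of this note is to give a short proof of the
following theorem of Eskin, Mozes and Oh \cite{EMO1,EMO2}.

\begin{theorem}
\label{thm:main}
For a finitely generated group of invertible matrices over a field of
characteristic $0$, exponential growth and uniform exponential growth are
equivalent.
\end{theorem}

Virtually nilpotent groups grow polynomially \cite{Wo}. On the other hand,
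if two elements of $B_S(M)$ freely generate a free semigroup, then
$\omega_S(\Gamma)\ge 2^{1/M}$. So it is enough to prove:

\begin{theorem}
\label{thm:free}
Let $\Gamma$ be a finitely generated linear group in characteristic $0$
which is not virtually nilpotent. There is an $M$ such that, for every
finite generating set $S$, two elements of $B_S(M)$ freely generate a free
semigroup.
\end{theorem}

The simplest earlier proof known to us is that of Breuillard and Gelander
\cite[\S3.2]{BG1}; see \cite{Ge} for details. Like the original proof, it
leaves virtually solvable groups to a separate argument (see \cite{Os,Br}).
For the remaining groups it passes to a semisimple quotient of the Zariski
closure, and twice applies the escape lemma of \cite{EMO2}, which rests on
a generalized Bezout theorem. It also needs a comparison between norms and
eigenvalues, obtained from compactness and Wedderburn's theory
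\cite[\S4]{BG2}, and a quantitative conjugation lemma for proximal
matrices.

We keep the dynamical outline of \cite{BG1}: take a short word with
extremal eigenvalues, make it proximal in an exterior power, use the
Cayley--Hamilton theorem to choose a power of a second element, and play
ping-pong. The machinery just listed is removed by three observations.
\begin{itemize}
\item The representation need only be \emph{indecomposable}. If a matrix
$a$ has a gap in its spectrum, the attracting subspaces of $a$ and
$a^{-1}$ are complementary, so one of them is moved by a generator. Thus
solvable and non-solvable groups are treated together.
\item One classical trace identity supplies both a short word with two
different eigenvalues and, by an explicit formula, the required norm.
\item In a congruence subgroup, an element that moves a subspace has no
positive power that preserves it. So the second element can be taken to
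be a generator.
\end{itemize}
We use no algebraic groups, escape lemma, specialization or compactness
argument, and we do not use the Tits alternative or any result on solvable
groups. Apart from textbook algebra and Kronecker's theorem on roots of
unity, everything needed for Theorem~\ref{thm:free} is proved below.

\section{Elementary Observations}

From now on $\Gamma\subset GL_n(\cO)$, where $\cO$ is a finitely generated
domain of characteristic $0$. Let $K$ be its field of fractions, and $k$
an algebraic closure of $K$.

\head{Neat subgroups.}
If $\Gamma_0$ has index $i$ in $\Gamma$, every coset meets $B_S(i-1)$, and
so $\Gamma_0\cap B_S(2i-1)$ generates $\Gamma_0$ by Schreier's lemma. In
proving Theorem~\ref{thm:free} we are therefore free to pass to a subgroup
of finite index. Call an invertible matrix \emph{neat} if no ratio of two
different eigenvalues is a root of unity. This is a weak form of Borel's
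notion \cite[\S17]{Bor}, and the next lemma is standard.

\begin{lemma}
\label{lem:neat}
{\rm (a)} Some subgroup of finite index in $\Gamma$ consists of neat
elements.

{\rm (b)} If $g$ is neat and $j\ge1$, every $g^j$-invariant subspace is
$g$-invariant.
\end{lemma}

\begin{proof}
(a) A field that is finitely generated as a ring is finite. So a maximal
ideal of $\cO$ gives a homomorphism to a finite field, of characteristic
$p$ say, and a maximal ideal of $\cO[1/p]$ gives one to a finite field of
characteristic $p'\ne p$. Let $g\in\Gamma$ reduce to the identity under
both. The eigenvalues of $g^{\pm1}$ are integral over $\cO$, so the two
homomorphisms extend to the ring they generate over $\cO$, with values in
$\overline{\mathbb F}_p$ and $\overline{\mathbb F}_{p'}$. Both extensions
send every eigenvalue to $1$. If $g$ were not neat, a power $\zeta$ of a
ratio of eigenvalues would have prime order $q$. Reducing
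$1+\zeta+\dots+\zeta^{q-1}=0$ would give $q=p$ and $q=p'$, which is
impossible.

(b) Different eigenvalues of $g$ have different $j$-th powers, so $g$ and
$g^j$ have the same generalized eigenspaces. A $g^j$-invariant subspace is
the sum of its intersections with these. On each of them $g=\lambda u$
with $u$ unipotent, and $u=\exp(j^{-1}\log u^j)$ is a polynomial in $g^j$.
\end{proof}

\head{Conventions.}
A quantity is \emph{bounded} if it has an upper bound depending on $n$ and
$K$ alone. An \emph{absolute value} on $k$ always means one induced by an
embedding of $k$ in $\CC$ or in some $\overline{\QQ}_p$. The absolute value
of a rational number is then at most the larger of its denominator and the
modulus of its numerator. We write $\Sigma^r$ for the set of products of
$r$ elements of a set $\Sigma$, and we fix
$$D=4^n,\qquad L=2^D.$$

\medskip
The only number theory we need is the following well-known fact (compare
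\cite[Lemma~4.1]{Ti} and \cite[\S2]{Br}).

\begin{lemma}
\label{lem:place}
There is $\theta>1$, depending only on $n$ and $K$, with the following
property. If $\lambda$ is a ratio of two eigenvalues of an element of
$GL_n(K)$ and is not a root of unity, then $|\lambda|\ge\theta$ for some
absolute value on $k$.
\end{lemma}

\begin{proof}
The fields $\CC$ and $\overline{\QQ}_p$ are algebraically closed and of
infinite transcendence degree, so it suffices to embed $\QQ(\lambda)$ in
one of them. If $\lambda$ is transcendental, send it to $\pi\in\CC$.
Otherwise, let $F\subset K$ be purely transcendental over $\QQ$ with
$[K:F]$ finite. Then
$$[\QQ(\lambda):\QQ]=[F(\lambda):F]\le\nu,\qquad\text{where }\nu=n^2[K:F].$$
If $\lambda$ is not an algebraic integer, it has a conjugate in some
$\overline{\QQ}_p$ of absolute value greater than $1$, and hence at least
$p^{1/\nu}\ge2^{1/\nu}$. If it is an algebraic integer, Kronecker's theorem
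gives a complex conjugate of modulus greater than $1$. This modulus is
bounded away from $1$, since only finitely many algebraic integers of
degree at most $\nu$ have all their conjugates of modulus at most $2$.
\end{proof}

\head{Long products and traces.}
The following identity goes back to Procesi \cite{Pr} and Razmyslov
\cite{Ra}. Its short proof is given in \S\ref{sec:identity}.

\begin{lemma}
\label{lem:identity}
There is an identity, with finitely many terms,
\begin{equation}
\label{eq:identity}
x_1x_2\cdots x_L=\sum_i c_i\,\tr(w_{i,1})\cdots\tr(w_{i,r_i})\,w_{i,0},
\end{equation}
which holds for all square matrices $x_1,\dots,x_L$ over $k$ of a common
size at most $D$. Here $c_i\in\QQ$, $r_i\ge1$, and the $w_{i,j}$ are words
in $x_1,\dots,x_L$, nonempty for $j\ge1$. Each letter occurs exactly once
in each term; in particular $w_{i,0}$ has length less than $L$.
\end{lemma}

We draw two consequences.

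\begin{lemma}
\label{lem:nilpotent}
Let $\dim V\le n$ and $1\in\Sigma\subset GL(V)$. If every element of
$\Sigma^L$ has only one eigenvalue, then $\Sigma$ generates a nilpotent
subgroup of $PGL(V)$.
\end{lemma}

\begin{proof}
Conjugation gives a faithful representation $\Ad$ of $PGL(V)$ on
$E=\End(V)$, and $\dim E\le D$. By hypothesis $\tr\Ad g=\dim E$ for all
$g\in\Sigma^L$. Put $x_s=\Ad s-1$ for $s\in\Sigma$. Expanding a product of
$r$ of the $x_s$, with $1\le r\le L$, we find that its trace is
$(1-1)^r\dim E=0$. By \eqref{eq:identity}, every product of $L$ of the
$x_s$ vanishes. Hence the subspaces $E_0=E$, $E_{i+1}=\sum_s x_sE_i$
decrease to $E_L=0$. Each $\Ad s$ preserves them and acts trivially on
$E_i/E_{i+1}$. So the group generated is unitriangular in a suitable basis.
\end{proof}

The second consequence is a weak form of Bochi's inequality \cite{Bo} and
of the comparison lemma of \cite{BG1,BG2}. The norm is a truncation of that
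of Rota and Strang \cite{RS}. Other polynomial identities were used for a
similar purpose by Oreg\'on-Reyes \cite{OR}.

\begin{lemma}
\label{lem:norm}
Fix an absolute value on $k$. Let $\dim W\le D$, let
$\Sigma\subset\End(W)$ be finite with $1\in\Sigma$, and suppose that
$|\tr g|\le\tau$ for all $g\in\Sigma^L$, where $\tau\ge1$. Then $W$ has a
norm for which every $s\in\Sigma$ has operator norm at most $C\tau^L$,
with $C$ bounded.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_0$ be the maximum norm in some basis, and set
$$\|u\|=\max_{g\in\Sigma^{L-1}}\|gu\|_0.$$
For $g\in\Sigma^{L-1}$ and $s\in\Sigma$, the identity \eqref{eq:identity}
gives $gs=\sum_i c_it_ig_i$ with $|t_i|\le\tau^L$ and $g_i\in\Sigma^{L-1}$.
Therefore $\|su\|\le\tau^L\sum_i|c_i|\,\|u\|$.
\end{proof}

\head{Ping-pong.}
Free semigroups will come from the criterion below. It is a variant of the
one in \cite{EMO1}, where the underlying ping-pong is credited to Margulis,
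and of the ``ping lemma'' of \cite{BG1}. Note that no lower bound is
required on the distance from $Be$ to the line $ke$.

\begin{lemma}
\label{lem:ping}
Let $W=ke\oplus H$ be a normed space, and let $P$ be the projection onto
$ke$ along $H$. Suppose that $A,B\in GL(W)$ and $R\ge1$ satisfy:
\begin{itemize}
\item[{\rm (P1)}] $Ae=e$, $AH=H$ and $\|A|_H\|\le 1/(12R^4)$.
\item[{\rm (P2)}] $Be\notin ke$ and $\|PBe\|\ge\|e\|/R$.
\item[{\rm (P3)}] $\|PB\|\le R$ and $\|(1-P)B\|\le R$.
\end{itemize}
Then $A$ and $BA$ freely generate a free semigroup in $PGL(W)$.
\end{lemma}

\begin{proof}
Define the slope of $[u]\in\PP(W)$ to be
$\|(1-P)u\|/\|Pu\|\in[0,\infty]$. Put $\delta=\|(1-P)Be\|/\|e\|$. Then
$0<\delta\le R$, and the slope of $[Be]$ lies between $\delta/R$ and
$R\delta$. Let $U$ be the set of points of slope at most $\delta/(4R^3)$.
Such a point is $[e+h]$ with $h\in H$ and
$R\|h\|\le\delta\|e\|/(4R^2)$, so that
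$$\|PBh\|\le\tfrac12\|PBe\|,\qquad
  \|(1-P)Bh\|\le\tfrac12\|(1-P)Be\|.$$
Consequently all slopes in $BU$ lie between $\delta/(3R)$ and $3R\delta$.
The lower bound shows that $U\cap BU=\emptyset$. The upper bound and (P1)
show that $A$ maps $Y=U\cup BU$ into $U$.

Put $x=A$ and $y=BA$. A word in $x,y$ maps the nonempty set $Y$ into $U$
if it begins with $x$, and into $BU$ if it begins with $y$. So words with
different first letters act differently. Any nontrivial relation would
yield one between two such words: if one side is a prefix of the other,
first append a suitable letter to both, and then cancel the common prefix.
\end{proof}

\section{The four steps of the argument}

We now prove Theorem~\ref{thm:free}. By Lemma~\ref{lem:neat}(a) we may
assume that all elements of $\Gamma$ are neat, and $\Gamma$ is still not
nilpotent. Write $k^n$ as a direct sum of indecomposable $\Gamma$-invariant
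subspaces. Since $\Gamma$ embeds in the product of its images on the
summands, its image on some summand $V$ is not nilpotent. Neither is its
image in $PGL(V)$, because scalars are central.

Let $S$ be any finite generating set. Restrict the elements of $B_S(1)$ to
$V$, and let $\Sigma\subset SL(V)$ consist of all their scalar multiples of
determinant $1$. This set is finite and symmetric, and it contains $1$.
Every element of $\Sigma^r$ is a scalar multiple of the restriction of an
element of $B_S(r)$. Scalars have no effect on ratios of eigenvalues, on
invariant subspaces, or on projective transformations.

\head{Step 1.} \emph{The absolute value.}
By Lemma~\ref{lem:nilpotent}, some $g_0\in\Sigma^L$ has two different
eigenvalues. Their ratio is not a root of unity, so by
Lemma~\ref{lem:place} we can fix an absolute value on $k$ in which it has
size at least $\theta$. Choose a bounded integer $\ell\ge1$ with
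$\theta^\ell\ge(2D)^{2n}$, and put $N=\ell L$. Define
$$T=\max\{\,|\lambda/\mu| : \lambda,\mu\text{ are eigenvalues of the same }
  g\in\Sigma^N\,\},\qquad \rho=T^{-1/(2n)}.$$
As $g_0^\ell\in\Sigma^N$, we have $T\ge(2D)^{2n}$, that is,
$\rho\le1/(2D)$. As determinants are $1$, every eigenvalue of an element of
$\Sigma^N$ has absolute value at most $T$.

Write $x\prec T$ if $x\le T^C$ for a bounded $C$. Since $T\ge2$, this
holds for bounded $x$, and it is preserved by sums and products of
boundedly many nonnegative terms.

\head{Step 2.} \emph{The two elements.}
Let $a\in\Sigma^N$ attain the maximum $T$. List its eigenvalues with
multiplicity so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. There are at
most $n$ of them, so for some $d$,
$$|\lambda_{d+1}/\lambda_d|\le T^{-1/n}=\rho^2.$$
Let $V^+$ be the sum of the generalized eigenspaces for
$\lambda_1,\dots,\lambda_d$, and $V^-$ the sum of the others. Since
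$V=V^+\oplus V^-$ and $V$ is indecomposable, $\Sigma$ does not preserve
both subspaces. Replacing $a$ by $a^{-1}$ and $d$ by $\dim V-d$ exchanges
them and keeps the gap. So we may assume that $sV^+\ne V^+$ for some
$s\in\Sigma$. By Lemma~\ref{lem:neat}(b), $s^jV^+\neq V^+$ for all $j\ge1$.

Let $SL(V)$ act on $W=\bigwedge^dV$, which has dimension at most $D$, and
let $e$ span the line $\bigwedge^dV^+$. This line determines $V^+$, so
\begin{equation}
\label{eq:moves}
s^je\notin ke\qquad\text{for all } j\ge1.
\end{equation}
On $W$, the eigenvalues of elements of $\Sigma^N$ have absolute value at
most $T^n$. Lemma~\ref{lem:norm}, with $\tau=DT^n$, gives a norm on $W$
such that
\begin{equation}
\label{eq:norm}
\|g\|\prec T\qquad\text{for every word $g$ of bounded length in $\Sigma$.}
\end{equation}

\head{Step 3.} \emph{Powers of $a$.}
Let $A$ be the operator $(\lambda_1\cdots\lambda_d)^{-1}a$ on $W$. Since
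$|\lambda_1\cdots\lambda_d|\ge1$, we have $\|A\|\prec T$. Also $Ae=e$, and
the remaining eigenvalues of $A$, counted with multiplicity, have absolute
value at most $\rho^2$. Thus $ke$ has an $A$-invariant complement $H$, and
the characteristic polynomial $\chi(t)=t^h+\sum_{i=1}^h\beta_it^{h-i}$ of
$X=A|_H$ satisfies
$$|\beta_i|\le(D\rho^2)^i\le(\rho/2)^i.$$
In particular $|\chi(1)|\ge\frac12$. By the Cayley--Hamilton theorem
$\chi(X)=0$, so the projection onto $ke$ along $H$ is $P=\chi(A)/\chi(1)$.
Hence
\begin{equation}
\label{eq:projection}
\|P\|\prec T.
\end{equation}
The same equation gives $X^m=-\sum_{i=1}^h\beta_iX^{m-i}$ for $m\ge h$. As
$\sum_{i\ge1}2^{-i}=1$, induction on $m$ shows that for all $m\ge0$,
\begin{equation}
\label{eq:contraction}
\|X^m\|\le\kappa\rho^m,\qquad\text{where }
\kappa=\max_{0\le i<h}\rho^{-i}\|X^i\|\prec T.
\end{equation}

\head{Step 4.} \emph{A power of $s$.}
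Here we follow \cite{BG1}. Apply the Cayley--Hamilton theorem to $s^{-1}$
on $W$, and multiply by $s^{\dim W}$. This gives a relation
$1=\sum_{j=1}^{\dim W}\gamma_js^j$ on $W$. The $\gamma_j$ are, up to sign,
elementary symmetric functions of the eigenvalues of $s^{-1}\in\Sigma$ on
$W$, so $|\gamma_j|\prec T$. Applying the relation to $e$ and projecting,
we get
$$e=\sum_{j=1}^{\dim W}\gamma_jPs^je.$$
Hence for some $j$ with $1\le j\le D$, the operator $B=s^j$ on $W$
satisfies $PBe\ne0$ and $\|e\|/\|PBe\|\prec T$. Together with
\eqref{eq:moves}, \eqref{eq:norm} and \eqref{eq:projection}, this gives
(P2) and (P3) for some $R$ with $1\le R\prec T$.

Choose a bounded integer $C\ge1$ with $12\kappa R^4\le T^C$, and put
$m=2nC$. Then $\rho^m=T^{-C}$, so $A^m$ satisfies (P1) by
\eqref{eq:contraction}. By Lemma~\ref{lem:ping}, the projective
transformations of $\PP(W)$ induced by $a^m$ and $s^ja^m$ freely generate
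a free semigroup. They are induced by two elements of $B_S(mN+D)$, which
therefore do the same. Since $mN+D$ is bounded independently of $S$,
Theorems~\ref{thm:free} and~\ref{thm:main} follow. \qed

\section{Construction of the trace identity}
\label{sec:identity}

It remains to prove Lemma~\ref{lem:identity}. As in \cite{Pr}, we deduce it
from the Nagata--Higman theorem \cite{Na,Hi}. For completeness we include
Higgins's proof of that theorem (see \cite{Ja}).

\begin{lemma}[Nagata--Higman]
\label{lem:NH}
Let $\cA$ be an associative $\QQ$-algebra, not assumed to have a unit. If
$x^q=0$ for all $x\in\cA$, then every product of $2^q-1$ elements of $\cA$
is zero.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. The coefficient of
$t$ in $(x+ty)^q$ vanishes, so
$f(x,y)=\sum_{i=0}^{q-1}x^iyx^{q-1-i}=0$ for all $x,y\in\cA$. For
$x,y,z\in\cA$, consider
$$\sum_{i,j=0}^{q-1}x^i\,z\,y^j\,x^{q-1-i}\,y^{q-1-j}.$$
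For fixed $j$, the terms add up to $f(x,zy^j)\,y^{q-1-j}=0$. For fixed
$i<q-1$, they add up to $x^iz\,f(y,x^{q-1-i})=0$, while for $i=q-1$ they
add up to $q\,x^{q-1}zy^{q-1}$. Hence $x^{q-1}zy^{q-1}=0$. So the ideal $J$
generated by all $(q-1)$-th powers satisfies $J\cA J=0$. By induction,
applied to $\cA/J$, every product of $2^{q-1}-1$ elements lies in $J$. A
product of $2^q-1$ elements therefore lies in $J\cA J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $x_1,\dots,x_L$ be $D\times D$ matrices whose entries are independent
indeterminates. Let $\cA$ be the $\QQ$-span of the nonempty words in them.
Let $I$ be the $\QQ$-span of the matrices $\tr(w_1)\cdots\tr(w_r)\,w_0$,
where $r\ge1$, the words $w_1,\dots,w_r$ are nonempty, and $w_0$ is any
word. Then $\cA\cap I$ is an ideal of $\cA$.

Let $x\in\cA$. By Newton's formulas, the non-leading coefficients of its
characteristic polynomial are rational polynomials in
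$\tr x,\dots,\tr x^D$ without constant term. So $x^D\in I$ by the
Cayley--Hamilton theorem. Lemma~\ref{lem:NH}, applied to $\cA/(\cA\cap I)$,
now gives $x_1\cdots x_L\in I$. Keeping only the terms of degree one in
the entries of each $x_j$, we obtain \eqref{eq:identity}. It remains true
when elements of $k$ are substituted for the indeterminates. For smaller
matrices, border them with zeros and read off the upper left block.
\end{proof}

\begin{thebibliography}{EMO2}

\bibitem[Bo]{Bo} J.~Bochi, \emph{Inequalities for numerical invariants of
sets of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

\bibitem[Bor]{Bor} A.~Borel, \emph{Introduction aux groupes
arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[Br]{Br} E.~Breuillard, \emph{On uniform exponential growth for
solvable groups}, Pure Appl. Math. Q. 3 (2007), 949--967.

\bibitem[BG1]{BG1} E.~Breuillard and T.~Gelander, \emph{Cheeger constant
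and algebraic entropy of linear groups}, Int. Math. Res. Not. 2005,
3511--3523; arXiv:math/0507441.

\bibitem[BG2]{BG2} E.~Breuillard and T.~Gelander, \emph{Uniform
independence in linear groups}, Invent. Math. 173 (2008), 225--263.

\bibitem[EMO1]{EMO1} A.~Eskin, S.~Mozes and H.~Oh, \emph{Uniform
exponential growth for linear groups}, Int. Math. Res. Not. 2002,
1675--1683.

\bibitem[EMO2]{EMO2} A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform
exponential growth for linear groups}, Invent. Math. 160 (2005), 1--30.

\bibitem[Ge]{Ge} T.~Gelander, \emph{Notes on uniform exponential growth and
Tits alternative}, arXiv:0803.3383.

\bibitem[GLP]{GLP} M.~Gromov, \emph{Structures m\'etriques pour les
vari\'et\'es riemanniennes} (J.~Lafontaine and P.~Pansu, eds.), CEDIC,
Paris, 1981.

\bibitem[Hi]{Hi} G.~Higman, \emph{On a conjecture of Nagata}, Proc.
Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem[Ja]{Ja} N.~Jacobson, \emph{Structure of rings}, revised edition,
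Amer. Math. Soc., 1964.

\bibitem[Ko]{Ko} M.~Koubi, \emph{Croissance uniforme dans les groupes
hyperboliques}, Ann. Inst. Fourier 48 (1998), 1441--1453.

\bibitem[Na]{Na} M.~Nagata, \emph{On the nilpotency of nil-algebras},
J. Math. Soc. Japan 4 (1952), 296--301.

\bibitem[OR]{OR} E.~Oreg\'on-Reyes, \emph{A new inequality about matrix
products and a Berger--Wang formula}, arXiv:1710.00639.

\bibitem[Os]{Os} D.~Osin, \emph{The entropy of solvable groups}, Ergodic
Theory Dynam. Systems 23 (2003), 907--918.

\bibitem[Pr]{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$
matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix
algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser.
Mat. 38 (1974), 723--756.

\bibitem[RS]{RS} G.-C.~Rota and W.~G.~Strang, \emph{A note on the joint
spectral radius}, Indag. Math. 22 (1960), 379--381.

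\bibitem[Ti]{Ti} J.~Tits, \emph{Free subgroups in linear groups},
J. Algebra 20 (1972), 250--270.

\bibitem[Wi]{Wi} J.~S.~Wilson, \emph{On exponential growth and uniformly
exponential growth for groups}, Invent. Math. 155 (2004), 287--303.

\bibitem[Wo]{Wo} J.~A.~Wolf, \emph{Growth of finitely generated solvable
groups and curvature of Riemannian manifolds}, J. Differential Geom. 2
(1968), 421--446.

\end{thebibliography}

\end{document}
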